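# Stability of self-trapped vortices in atomic-molecular Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Untrapped vortex solitons of a hybrid atomic-molecular condensate are studied analytically in the two-component mean-field model of Raman photoassociation. Solitons with charges $(n,2n)$ are proved to be spectrally stable for all large $n$, once the particle number exceeds a constant times $n^4$. This holds whenever the collisional energy is positive and the detuning allows self-binding. Broad single-charged solitons can be unstable in at most one azimuthal harmonic, and they are stable at resonance if the molecular repulsion is strong.

## I. Introduction

Raman photoassociation [1] couples atomic and molecular matter waves much as second-harmonic generation couples two light beams. The coupling binds the cloud and collisions resist its compression, so an atomic-molecular Bose-Einstein condensate (AMBEC) can form a droplet without a trap [2]. Alexander, Kivshar, Ostrovskaya and Julienne [3] found that such a droplet can hold a vortex. In their simulations at zero detuning, broad single-charged *vortex solitons* survived and narrow ones split. They left a rigorous stability analysis open.

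The later evidence known to us is also numerical. For optical equations of the same form, stable solitons were computed with charges 1 and 2 [4], and then 3 and 4, with indications for higher charges [5]. A recent study reaches charge 5 in a spin-orbit-coupled AMBEC [6]. For the scalar cubic-quintic equation, Pego and Warchall [7] proved that only finitely many azimuthal harmonics can be unstable. They found stability numerically up to charge 5 and gave heuristic reasons to expect it for all charges. Liquid-drop estimates attribute such stability to surface tension [8,9].

A proof faces two difficulties. Moving the vortex off the center lowers the energy, so the soliton is not an energy minimum. Moreover, the molecular field carries twice the atomic charge, and its core does split in some rotating hybrid condensates [10].

In this paper we prove that *stable vortex solitons exist throughout the self-binding range of the model, for every sufficiently high charge*. No cascading approximation is made, and the atom-molecule scattering length may have either sign. We also prove stability for charge one at exact resonance, provided the molecules repel strongly.

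Several tools are borrowed. The comparison of azimuthal harmonics with the translation mode comes from Ginzburg-Landau theory [11]. Its two-component version, and the use of the second variation to prove monotonicity, appear in [12]. The picture of a flat profile bounded by two kinks is that of [7].

## II. Model

We take the planar model of [3] without the trap and the losses,

$$
\begin{aligned}
i\partial_t\psi_a&=-\tfrac12\Delta\psi_a+\chi\psi_a^*\psi_me^{i\delta t}+(U_{aa}|\psi_a|^2+U_{am}|\psi_m|^2)\psi_a,\\
i\partial_t\psi_m&=-\tfrac14\Delta\psi_m+\tfrac12\chi\psi_a^2e^{-i\delta t}+(U_{mm}|\psi_m|^2+U_{am}|\psi_a|^2)\psi_m,
\end{aligned}\tag{1}
$$

and assume

$$\chi,\ U_{aa},\ U_{mm}>0,\qquad U_{am}>-\sqrt{U_{aa}U_{mm}}.\tag{2}$$

For the rubidium values of [3], $U_{aa}=0.062$ and $U_{am}=-0.084$, this admits every $U_{mm}\ge0.114$.

Put $\psi_a=\sqrt2\,u_1$, $\psi_m=-2u_2e^{-i\delta t}$, and $\gamma=4\chi$, $A=4U_{aa}$, $B=16U_{mm}$, $D=8U_{am}$. Then (1) reads $iJ\partial_tu=\delta E/\delta u^*$, where $J=\mathrm{diag}(2,4)$ and

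$$
\begin{aligned}
E&=\int(|\nabla u|^2+U)\,d^2x,\\
U&=-4\delta|u_2|^2-\gamma\,\mathrm{Re}(u_1^2u_2^*)+\tfrac A2|u_1|^4+D|u_1u_2|^2+\tfrac B2|u_2|^4 .
\end{aligned}\tag{3}
$$

The particle number is $N=\int\rho\,d^2x$, with $\rho=2|u_1|^2+8|u_2|^2$.

Let $W_\kappa=U+\kappa\rho$, $M=8\kappa-4\delta$ and $\kappa_0=\max(0,\delta/2)$. For nonnegative amplitudes $F=(f,g)$ with $g^2=xf^2$,

$$
W_\kappa=f^2\Big[\frac\Theta2\Big(f-\frac{\gamma\sqrt x}{\Theta}\Big)^2+\frac{x}{2\Theta}\big(\Psi_\kappa(x)-\gamma^2\big)\Big],\tag{4}
$$

where $\Theta=A+2Dx+Bx^2>0$ and $\Psi_\kappa=2(2\kappa+Mx)\Theta/x$. We assume $\inf\Psi_{\kappa_0}<\gamma^2$. With $U_-=\min(U_{am},0)$, this means

$$
-\frac{\chi^2}{2(U_{aa}-U_-^2/U_{mm})}<\delta<\frac{\chi^2}{2(\sqrt{U_{aa}U_{mm}}+U_{am})}.\tag{5}
$$

The window always contains $\delta=0$. It is also necessary for a soliton with chemical potential $-\kappa$ below the continuum edge $-\kappa_0$. Indeed, dilation gives $\int W_\kappa\,d^2x=0$ for a soliton, whereas outside (5) one has $W_\kappa>0$ for $u\neq0$.

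For $\kappa>\kappa_0$, the function $\Psi_\kappa$ increases with $\kappa$, satisfies $\Psi_\kappa''>0$, and diverges as $x\to0,\infty$. Hence there is a unique $\kappa_*>\kappa_0$ with $\min\Psi_{\kappa_*}=\gamma^2$. By (4), $W_*=W_{\kappa_*}$ is nonnegative and has exactly two zeros with $f,g\geq 0$, both nondegenerate. These *wells* are the vacuum $0$ and the liquid $F_*=(f_*,g_*)$, whose density we call $\rho_*$.

## III. Vortex solitons

Consider the states

$$u_j=f_j(r)e^{in_j\theta+ij\kappa t},\qquad (n_1,n_2)=(n,2n),\qquad F=(f_1,f_2)=(f,g).$$

By a *vortex soliton* we mean a minimizer of $E$ at given $N$ among fields of this form, with $f_j\ge0$. With $\Delta_r=\partial_r^2+r^{-1}\partial_r$, it satisfies

$$-\Delta_rf_j+n_j^2f_j/r^2+\tfrac12\partial_jW_\kappa(F)=0.\tag{6}$$

We call it *stable* if the linearization of (1) about it, for perturbations of arbitrary symmetry, has purely imaginary spectrum. Our result is as follows.

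*Under (2) and (5) there are constants $K$ and $n_0$, depending only on the parameters of (1), such that a vortex soliton exists for all $n\ge1$ and $N\ge Kn^4$. Every such soliton has these properties.*

**(I)** *There is no unstable mode with azimuthal index $|l|\le1$ or $|l|\ge4n-1$. For $n=1$ this leaves only $|l|=2$.*

**(II)** *If $n\ge n_0$, the soliton is stable.*

**(III)** *Let $\delta=0$, and fix $\chi$, $U_{aa}$, $U_{am}$. For each sufficiently large $U_{mm}$, the soliton with $n=1$ is stable for all sufficiently large $N$.*

Define $R$ by $N=\pi\rho_*R^2$, and put $b=R/20$. It suffices to argue along an arbitrary sequence of pairs $(n,N)$ with $R/n^2\to\infty$, passing to subsequences as needed. The positive constants $c,C$ are independent of $n$ and $N$. We write $H=\frac12D^2W_\kappa(F)$ for half the Hessian matrix.

**Existence.** Let $\sigma>0$ be the infimum of the action $\int(|Z'|^2+W_*(Z))\,dr$ over paths from $F_*$ to $0$. Take a trial profile that vanishes for $r<n^2$, equals $F_*$ from $r=n^2+1$ on, and returns to zero along a nearly optimal path at $r=(1+o(1))R$. Its centrifugal energy is $O(n^2\ln(R/n^2))=o(R)$. Thus near-minimizers obey

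$$
\frac{E+\kappa_*N}{2\pi}=\int_0^\infty\Big(|F'|^2+\sum_j\frac{n_j^2f_j^2}{r^2}+W_*\Big)r\,dr\le(\sigma+o(1))R.\tag{7}
$$

In particular, $\inf(E+\kappa_0N)<0$, and minimizing sequences are bounded in $H^1$.

The quadratic part of $E+\kappa_0N$ is nonnegative, and radial $H^1$ functions embed compactly in $L^3$ and $L^4$ [13]. A weak limit therefore has $E+\kappa_0N$ no larger than the infimum. If it had lost particles, a dilation restoring $N$ would preserve its gradient energy and multiply its negative potential energy by a factor above one. This is impossible, so the limit is a minimizer.

We have $f\not\equiv0$, since otherwise $E+\kappa_0N\ge0$. The strong maximum principle in dimension $2+2n_j$ then makes $f_j/r^{n_j}$ smooth and positive, also at $r=0$. The identity $\int W_\kappa r\,dr=0$ and (7) give

$$0\le\kappa_*-\kappa\le C/R.\tag{8}$$

Thus $F$ decays exponentially. At the maximum of $|F|$ we have $F\cdot\nabla W_\kappa\le0$, so $|F|\le C$. At the maximum of $g$, Eq. (6) gives $Mg\le(\gamma/2-Dg)f^2$. Hence $\gamma-2Dg\ge c$ everywhere, and

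$$H_{12}=-f(\gamma-2Dg)<0.$$

The linearized amplitude equations therefore form a cooperative system, to which maximum principles apply, for either sign of $U_{am}$.

**The surface.** Fix a small $d>0$ such that $H\ge c$ within distance $d$ of either well. We say that $F$ has a *wall* at $a\to\infty$ in an interval $I$ if two conditions hold:

- $F(a+\cdot)$ converges locally in $C^2$ to a solution of $Z''=\frac12\nabla W_*(Z)$ that joins the wells and has $Z_1'Z_2'>0$.
- For some fixed $L$, $F$ is within $d$ of a well on $I\setminus[a-L,a+L]$.

We claim that *$F\to F_*$ uniformly on $[\epsilon R,(1-\epsilon)R]$ for each $\epsilon>0$, and that $F$ has a wall in $[b/2,\infty)$ at some $r_o=(1+o(1))R$.*

Let $r_\tau$ be the last radius at which $|F-F_*|\le\tau$. We have $\rho\le\rho_*+C\sqrt{W_*}$ everywhere, and $\rho\le C_\tau W_*$ beyond $r_\tau$. By (7),

$$\rho_*R^2\le\rho_*r_\tau^2+Cr_\tau\sqrt R+C_\tau R.$$

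Letting $\tau\to0$ slowly, we find $r_-\ge(1-o(1))R$ with $F(r_-)\to F_*$.

The action beyond $r_-$ is at least $\sigma-o(1)$. By (7) it therefore tends to $\sigma$, while $r_-/R\to1$ and the action on $[\epsilon R,r_-]$ tends to zero. This proves the uniform convergence.

Let $r_o$ be the first radius beyond $r_-$ with $|F-F_*|=d$. The limit $Z$ of $F(r_o+\cdot)$ has action at most $\sigma$ and starts at $F_*$. It cannot return to $F_*$, because $F$ would then need a further action $\sigma-o(1)$. So $Z$ is an optimal path to $0$, and no action remains for $F$ to leave the vacuum again. Equation (7) also gives $r_o/R\to1$.

The second variation at $Z$ is nonnegative and vanishes on $Z'$. Since $H_{12}<0$, it vanishes on $(|Z_1'|,|Z_2'|)$ as well. The strong maximum principle gives $Z_j'<0$, which proves the claim.

**The interior.** Differentiating (6), we obtain

$$
\mathcal LF'=s,\qquad \mathcal L=-\Delta_r+\frac{\mathrm{diag}(n_j^2+1)}{r^2}+H,\qquad s_j=\frac{2n_j^2f_j}{r^3}.\tag{9}
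$$

Let $\mathcal A$ be the quadratic form of $\mathcal L$ with measure $r\,dr$.

The matrix $H(F_*)$ has a positive eigenvector $e$ and an inverse with positive entries. For small $d$ we have $He\ge ce$ within $d$ of $F_*$. Comparison with scalar multiples of $e$ gives, on $[b/2,r_o-L]$,

$$|F'|\le C\big(n^2R^{-3}+e^{-c(r-b/2)}+e^{-c(r_o-r)}\big).\tag{10}$$

Thus $n^{-2}b^3F'(b+\cdot)$ converges to the bounded solution of $-G''+H(F_*)G=2(f_*,4g_*)$, which is a positive constant. At $r=b$ it follows that

$$f_j'>0,\qquad f_j'=O(n^2/R^3),\qquad f_j''/f_j'\to0,\qquad W_\kappa(F)=O(1/R).\tag{11}$$

The last estimate holds because (6) and (8) give $\nabla W_*(F(b))=O(1/R)$.

*Both components increase on $(0,b]$.* To see this, let $G$ be the componentwise negative part of $F'$, restricted either to $(0,b)$ or to $(b,\infty)$. It vanishes near $0$ and near $b$. Testing (9) with $G$ and using $H_{12}<0$ gives

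$$\mathcal A[G]\le-\int s\cdot G\,r\,dr.$$

The second variation of $E+\kappa N$ in the amplitudes is bounded above by a positive multiple of $\mathcal A$. By minimality it has at most one negative direction, and the outer $G\ne0$ supplies one. The inner $G$ has disjoint support and must therefore vanish. Equation (9) then gives $f_j'>0$.

**Properties of a wall.** For an interval $I$, put

$$
X=\sum_jn_j^2\int_I\frac{(f_j^2)'}{r^2}\,dr,\qquad Y=\int_I|F'|^2\frac{dr}r,\qquad \|p\|^2=\int_I(|p'|^2+|p|^2)\,r\,dr .
$$

Multiplying (6) by $2F'$ gives the balance of centrifugal force and surface tension,

$$X=2Y+\big[\,|F'|^2-W_\kappa(F)\big]_{\partial I}.\tag{12}$$

We shall also use the ground-state identity. For a symmetric matrix $V$ and $p_j=G_j\xi_j$ with $G_j\ne0$,

$$
\begin{aligned}
\int_I(|p'|^2+p\cdot Vp)\,r\,dr={}&\int_I\Big\{\sum_jG_j^2\xi_j'^2-V_{12}G_1G_2(\xi_1-\xi_2)^2\\
&\quad+\sum_jG_j(-\Delta_rG+VG)_j\,\xi_j^2\Big\}r\,dr+\Big[r\sum_jG_jG_j'\xi_j^2\Big]_{\partial I}.
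\end{aligned}\tag{13}
$$

Its version on the line, with $G=Z'$, shows that the second variation at a wall is nonnegative and vanishes only on multiples of $Z'$.

Consequently, if $F$ has a wall at $a$ in $I$, then

$$\mathcal A^I[p]\ge c\|p\|^2\quad\text{whenever }p_1(a)=0,\tag{14}$$

where the superscript restricts the integral to $I$. Otherwise, take a sequence with $\|p\|^2=a$ and $\mathcal A^I[p]\le o(a)$. Since $H\ge c$ outside $[a-L,a+L]$, the weak limit of $p(a+\cdot)$ is nonzero and has nonpositive second variation. It is then a multiple of $Z'$, contrary to $p_1(a)=0$.

A general $p$ can be written as $p=\xi F'+p^\perp$, with the constant $\xi=p_1(a)/f'(a)$. By (9) and (14),

$$
\mathcal A^I[p]\ge c\|p^\perp\|^2+2\xi\Big(\int_Is\cdot p^\perp r\,dr+[rF''\!\cdot p^\perp]_{\partial I}\Big)+\xi^2\big(X+[rF''\!\cdot F']_{\partial I}\big).\tag{15}
$$

## IV. Stability of the vortex solitons

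### A. Azimuthal modes

The linearization is a relatively compact perturbation of a constant-coefficient operator whose spectrum is imaginary and has a gap. Any remaining spectrum therefore consists of eigenvalues (compare [7], Lemma 3.1).

Replace $f_j$ by $f_j+\alpha_j+i\beta_j$, and take the complexified perturbation $(\alpha,\beta)=(p,iq)e^{i(l\theta+\omega t)}$. By conjugation we may assume $l\ge0$. The eigenvalue problem is

$$L_l(p,q)=\omega(Jq,Jp),$$

where $L_l$ is the operator of the form

$$
Q_l=\int\Big\{|p'|^2+|q'|^2+\sum_j\frac{(n_j^2+l^2)(p_j^2+q_j^2)-4n_jl\,p_jq_j}{r^2}+p\cdot Hp+q\cdot\tilde Hq\Big\}r\,dr,\tag{16}
$$

$$
\tilde H=\begin{pmatrix}2\kappa+Af^2+Dg^2+\gamma g&-\gamma f\\-\gamma f&M+Bg^2+Df^2\end{pmatrix}.
$$

For small $d$, also $\tilde H\ge c$ within $d$ of the vacuum. Put $\Sigma=2\int p\cdot Jq\,r\,dr$. For a nonreal $\omega$, the Hermitian extensions of $Q_l$ and $\Sigma$ both vanish on the eigenfunction.

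Write $q_j=f_j\varphi_j$. Identity (13) with $G=(f,2g)$ gives

$$
\begin{aligned}
Q_l&=\mathcal A[p]+(l^2-1)\int|p|^2\frac{dr}r+\mathcal P_l[q]-4l\sum_jn_j\int p_jq_j\frac{dr}r,\\
\mathcal P_l&=\int\Big\{\sum_jf_j^2\Big(\varphi_j'^2+\frac{l^2\varphi_j^2}{r^2}\Big)+\frac\gamma2f^2g(2\varphi_1-\varphi_2)^2\Big\}r\,dr .
\end{aligned}\tag{17}
$$

Restrictions of $Q_l$ to intervals always refer to this form of the integrand. We estimate the forms on real functions compactly supported in $(0,\infty)$. The resulting global bounds extend by density to the form domains, and then to complex functions.

From (16), $Q_{l+1}\ge Q_l$ once $2l+1\ge4n$. Hence

$$Q_l\ge Q_m\qquad\text{for }l\ge m\ge2n.\tag{18}$$

The index $l=0$ is immediate. Here $Q_0=Q_0[p,0]+\mathcal P_0[q]$. Pairing the eigenvalue equation with the phase mode $(0,(f,2g))$ shows that, for $\omega\ne0$, the perturbation $p$ preserves $N$ to first order. Both terms of $Q_0$ are then nonnegative, the first by minimality. If $\omega$ is nonreal, both vanish. So $q$ is a multiple of $(f,2g)$, and the eigenvalue equation forces $p=q=0$.

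### B. Surface of the droplet

Let $I=(b,\infty)$ and $\Omega=n/(3b^2)$, and put

$$\mathcal N=b|p(b)|^2+\int_I(|p|^2+|q|^2)\frac{dr}r .$$

We prove that

$$Q_l^I\ge\tfrac{19}{20}\,l\,|q(b)|^2+c\mathcal N\qquad(2\le l\le4n).\tag{19}$$

We also prove that *the same bound, with $l=1$, holds for $(Q_1+\Omega\Sigma)^I$ when $p_1(r_o)=0$.* Write $\mathcal P=\mathcal P_l^I$.

On $[b,r_o+L]$ we have $f_j\ge c$, and this interval has length of order one in $\ln r$. Hence $|q|^2\le C\mathcal P$ there. Beyond $r_o+L$, identity (13) converts $\mathcal P$ back to a form with $\tilde H\ge c$, up to a boundary term $O(R|q(r_o+L)|^2)$. Therefore $\int_{r_o+L}^\infty|q|^2r\,dr\le CR\mathcal P$. Together with (7) and (10), these bounds give

$$\int_I|F'||q|\,dr\le C\mathcal P^{1/2},\qquad\int_I|q|^2r\,dr\le CR^2\mathcal P.\tag{20}$$

Apply (15) at the wall $r_o$. Here $|X|\le Cn^2/R^2$, by integration by parts, and $\int_I|s|^2r\,dr\le Cn^4/R^4$. Using (11) for the boundary terms, we find

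$$
\mathcal A^I[p]\ge c\|p^\perp\|^2-o(\xi^2/R),\qquad \int_I|p|^2\frac{dr}r\ge\frac{c\xi^2}R-\frac{C\|p^\perp\|^2}{R^2}.
$$

By (20), the last term of $Q_l$ in (17) is at most

$$C\frac nR\big(\|p^\perp\|+l|\xi|\big)\mathcal P^{1/2}=o\big(\|p^\perp\|^2+l^2\xi^2/R+\mathcal P\big)$$

in modulus. Since $l/R\to0$, we obtain

$$Q_l^I\ge c(\|p^\perp\|^2+\xi^2/R)+(1-o(1))\mathcal P .$$

For $l=1$ and $\xi=0$ the same bound holds with $\Omega\Sigma^I$ added, because $|\Omega\Sigma^I|\le C(n/R)\|p\|\mathcal P^{1/2}$.

Finally, $F\to F_*$ on $[b,10b]$, and

$$\int_b^{10b}\Big(\varphi'^2+\frac{l^2\varphi^2}{r^2}\Big)r\,dr\ge l\tanh(l\ln10)\,\varphi(b)^2\ge\tfrac{99}{101}\,l\,\varphi(b)^2.$$

Thus $(1-o(1))\mathcal P\ge\frac{19}{20}l|q(b)|^2+\frac1{50}\mathcal P$. As $\mathcal N\le C(\|p^\perp\|^2+\xi^2/R+\mathcal P)$, this proves (19).

### C. Displacement of the vortex

For any interval $I$, completing a square gives

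$$
\int_If_j^2\Big(\varphi_j'^2+\frac{l^2\varphi_j^2}{r^2}\Big)r\,dr=\int_If_j^2\Big(\varphi_j'+\frac{l\varphi_j}r\Big)^2r\,dr+l\int_I(f_j^2)'\varphi_j^2\,dr-l[q_j^2]_{\partial I}.\tag{21}
$$

On $(0,b)$ write $p_j=f_j'\xi_j$ and $q_j=n_jf_j\eta_j/r$. Use (13) with $G=F'$, (21) with $l=1$, and (11). The result is

$$Q_1^{(0,b)}\ge\mathcal D+\mathcal K-|q(b)|^2-o(b)|p(b)|^2,\tag{22}$$

where

$$
\mathcal D=\sum_jn_j^2\int_0^b\Big[\frac{f_j^2\eta_j'^2}r+\frac{(f_j^2)'(\xi_j-\eta_j)^2}{r^2}\Big]dr,\qquad
\mathcal K=\frac\gamma2\int_0^bf^2g(2\varphi_1-\varphi_2)^2r\,dr .
$$

Both $\mathcal D$ and $\mathcal K$ are nonnegative. The term $-|q(b)|^2$ reflects the energy released by displacing the vortex. We compensate for it with $\Omega\Sigma$, which amounts to passing to a slowly rotating frame.

Since $J_j=2n_j/n$,

$$\Omega\Sigma^{(0,b)}=\frac2{3b^2}\sum_jn_j^2\int_0^b(f_j^2)'\xi_j\eta_j\,dr .$$

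Drop the index $j$ and put $\eta_b=\eta(b)$. Pointwise,

$$\xi\eta\ge\tfrac12\eta_b^2-\tfrac32(\eta-\eta_b)^2-(\xi-\eta)^2 .$$

Monotonicity gives $f(r)|\eta(r)-\eta_b|\le\int_0^bf|\eta'|\,dr$. Integrating by parts, we get

$$\int_0^b(f^2)'(\eta-\eta_b)^2dr\le2\Big(\int_0^bf|\eta'|\,dr\Big)^2\le b^2\int_0^b\frac{f^2\eta'^2}r\,dr .$$

Hence $\Omega\Sigma^{(0,b)}\ge\frac13|q(b)|^2-\mathcal D$. Adding (22) and the bound of Sec. IV B, and using $\frac{19}{20}>\frac23$, we obtain

$$Q_1+\Omega\Sigma\ge c\mathcal N\qquad\text{whenever }p_1(r_o)=0.\tag{23}$$

Suppose that $w$ is an eigenfunction with $l=1$ and nonreal $\omega$. The translation mode $T=(F',(n_jf_j/r))$ satisfies $L_1T=0$ and

$$\Sigma[T]=\sum_jJ_jn_j\int_0^\infty(f_j^2)'dr=0 .$$

The eigenvalue equation makes $T$ and $w$ orthogonal with respect to $\Sigma$. Thus $Q_1+\Omega\Sigma$ vanishes on their span.

Since $f'(r_o)\ne0$, some $w+\lambda T$ has $p_1(r_o)=0$. By (23) it vanishes on $(b,\infty)$. Applying $L_1$ shows that $w$ vanishes there too. Uniqueness for ordinary differential equations gives $w\equiv0$, so $l=1$ is stable.

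For $2\le l\le4n$, it is enough to prove the *core inequality*

$$Q_l^{(0,b)}\ge-\tfrac{19}{20}\,l\,|q(b)|^2-o(b)|p(b)|^2.\tag{24}$$

With (19) it gives $Q_l\ge c\mathcal N$, which excludes a nonreal eigenvalue by the same uniqueness argument. On any interval,

$$Q_l-Q_1=(l-1)\sum_j\int\big[(l+1)(p_j^2+q_j^2)-4n_jp_jq_j\big]\frac{dr}r.\tag{25}$$

For $l=4n-1$ this is nonnegative, so (22) implies (24). Equation (18) covers all higher indices, and (I) follows.

### D. Core of a high charge

Now let $n\to\infty$. By (18), statement (II) requires (24) only for $2\le l\le2n$. We first show that the core is a wide hole with a wall of its own.

Define $a\in(0,b)$ by $|F(a)|=d$. By Sec. III, $a/R\to0$. Equation (6) gives

$$\Delta_r|F|\ge(n^2/r^2-C)|F| .$$

For a small fixed $c_1$, comparison with $r^{n/2}$ yields $|F|\le C(r/c_1n)^{n/2}$ on $r\le c_1n$. Thus $a\ge c_1n/2$.

It follows that $F(a+\cdot)$ converges to a bounded nondecreasing solution of

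$$Z''=\tfrac12\nabla W_*(Z)+\beta(Z_1,4Z_2),\qquad\beta=\lim n^2/a^2 .$$

Its limit at $-\infty$ is an equilibrium within $d$ of the vacuum, hence the vacuum itself. Therefore

$$|Z'|^2=W_*(Z)+\beta(Z_1^2+4Z_2^2).$$

Evaluating this at $+\infty$ forces $\beta=0$ and $Z(+\infty)=F_*$. The strong maximum principle gives $Z_j'>0$. By monotonicity, $F$ has a wall at $a$ in $I=(a/4,b)$.

On $(0,a)$ we have $\Delta_r|F|\ge c|F|$. So $F$, $F'$ and $F''$ are $O(e^{-ca})$ on $[a/4,a/2]$. The wall gives $Y\ge c/a$ and $X\ge cn^2/a^2$, while $Y\le C/a$ because $F$ is monotone and $|F'|\le C$ on $I$. Equations (11) and (12) now yield

$$X=(2+o(1))Y,\qquad n^2\le Ca.\tag{26}$$

Next we remove the interior of the hole. Let $h$ fall linearly from $1$ at $a/4$ to $0$ at $a/2$, and be constant elsewhere. Put $\vartheta=\pi h^2/2$. For $w=(p,q)$, the localization formula on $(0,b)$ reads

$$Q_l[w]=Q_l[w\cos\vartheta]+Q_l[w\sin\vartheta]-\int\vartheta'^2|w|^2r\,dr .$$

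The angular term in (16) is nonnegative, and $H,\tilde H\ge c$ in the hole. Hence $Q_l[w\sin\vartheta]\ge c\int|w\sin\vartheta|^2r\,dr$. Moreover,

$$\vartheta'^2\le Ca^{-2}\sin\vartheta\le\tfrac c2\sin^2\vartheta+Ca^{-4}.$$

We may therefore replace $w$ by $w\cos\vartheta$, which vanishes for $r\le a/4$, at the cost of an error

$$Ca^{-4}\int_{a/4}^{a/2}|w\cos\vartheta|^2r\,dr .$$

Denote the new function again by $(p,q)$. Write $p=\xi F'+p^\perp$ at the wall $a$, and let $\mathcal P=\mathcal P_l^I$. The error is $o(\|p^\perp\|^2+\xi^2/a+\mathcal P)$. We now estimate the terms of (17).

1. By (26), $\int_I|s|^2r\,dr\le C/a^2$. The boundary terms in (15) are negligible by (11) and the exponential decay. Thus
$$\mathcal A^I[p]\ge c\|p^\perp\|^2+\xi^2(X-o(Y)).$$

2. Since $l/a\to0$,
$$(l^2-1)\int_I|p|^2\frac{dr}r\ge\tfrac{19}{20}(l^2-1)Y\xi^2-o(\|p^\perp\|^2).$$

3. The coupling of $p^\perp$ to $q$ is at most $C(n/a)\|p^\perp\|\mathcal P^{1/2}=o(\|p^\perp\|^2+\mathcal P)$.

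4. By (21), the sum of $\frac{19}{20}\mathcal P$ and the coupling of $\xi F'$ to $q$ is at least
$$
l\sum_j\int_I(f_j^2)'\Big(\tfrac{19}{20}\varphi_j^2-\frac{2n_j\xi\varphi_j}r\Big)dr-\tfrac{19}{20}l|q(b)|^2\ \ge\ -\tfrac{20}{19}\,lX\xi^2-\tfrac{19}{20}l|q(b)|^2 .
$$

By (26), the total coefficient of $\xi^2$ is

$$Y\Big[\tfrac{19}{20}(l^2-1)+2-\tfrac{40}{19}\,l-o(l)\Big]\ge\frac{l^2Y}8\qquad(l\ge2).$$

This term, together with $c\|p^\perp\|^2$ and the remaining $\mathcal P/20$, absorbs all the errors. Thus (24) holds, and (II) is proved.

Without the safety factors $19/20$ and $20/19$, the bracket would be $(l-1)^2$. This is the margin by which the tension of the inner wall outweighs the kinetic energy released by deforming the hole.

### E. Core of a single charge

For (III), only (24) with $n=1$ and $l=2$ remains. The molecular part of (25) is then $3p_2^2+3q_2^2-8p_2q_2$. It is indefinite, which reflects the possible splitting of the doubly charged molecular vortex. We show that the atoms lock the molecular phase everywhere outside a very small disk, and that this disk is too small to hold a negative mode.

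Let $\delta=0$, and put $\varepsilon=g_*/f_*=\sqrt{x_*}$. The condition $\Psi_{\kappa_*}'(x_*)=0$ reads

$$A=(B+8D)x_*^2+8Bx_*^3 .$$

Hence $\varepsilon\to0$ and $B\varepsilon^4\to A$ as $B\to\infty$. Equation (4) gives $f_*=\gamma\varepsilon/\Theta$ and $\kappa_*=\gamma^2\varepsilon^2/[4(1+4\varepsilon^2)\Theta]$, with $\Theta=\Theta(x_*)$. Rescale lengths and amplitudes so that $\kappa_*=f_*=1$. The rescaled coefficients satisfy

$$A\to2,\qquad D=O(1),\qquad\varepsilon\gamma\to4,\qquad\varepsilon^4B\to2 .$$

In this subsection $c$ and $C$ are also independent of $\varepsilon$. We fix a small $\varepsilon$ first and then let $N\to\infty$. On $(0,b]$ we have $f\le2$ and $g\le2\varepsilon$.

**The molecular fraction is small.** The ratio $h=g/f$ vanishes at $0$ and is close to $\varepsilon$ at $b$. At an interior maximum, $\Delta_rg/g\le\Delta_rf/f$, and (6) gives

$$6\kappa+f^2\big[(B-D)h^2+D-A\big]\le\frac{\gamma f}{2h}.$$

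If $h\ge\sqrt\varepsilon$ there, the bracket exceeds $Bh^2/2$. The left side is then at least $2fh\sqrt{3\kappa B}$. In either case,

$$h\le C\sqrt\varepsilon\quad\text{on }(0,b].\tag{27}$$

**The hole has bounded size.** The function $f/r$ is a radial solution of $\Delta y=Vy$ in four dimensions, where $V=2\kappa+Af^2+Dg^2-\gamma g$ is uniformly bounded on $(0,b]$. Harnack's inequality therefore applies to it with uniform constants.

Define $a$ by $\gamma g(a)=\frac12$. Then $a/R\to0$, and $V\ge1$ on $(0,a)$. Integrate the equation for $g$ against a fixed bump function supported in $[a+1,a+2]$. There $Bg^3\ge c/\varepsilon$, and all other terms except $\gamma f^2/2$ contribute $O(\varepsilon)$. Hence $f(a+2)\ge c$.

Suppose that $a$ is large. Harnack's inequality gives $f\ge c$ on $[a-1,a]$. Since $V\ge1$, the ratio of $f$ to the modified Bessel function $I_1(r)$ increases on $(0,a)$. Thus $f'\ge f/2$ on $[a/4,a]$, and $f(a/2)\le Ce^{-a/4}$. By (27) and the mean value theorem, $|F'(r_0)|\le Ce^{-a/4}$ at some $r_0\in[a/4,a/2]$.

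On $I=(r_0,b)$ we have $Y\ge c/a$ and $X\le C/a^2$. Equations (8), (11) and (12) give

$$c/a\le C/a^2+Ce^{-a/2}+C_\varepsilon/R .$$

As $a/R\to0$, this bounds $a$ independently of $\varepsilon$. Harnack's inequality now yields

$$cr\le f(r)\le Cr\qquad(0<r\le1).\tag{28}$$

**Locking outside a small disk.** Put $r_1=\varepsilon^{9/20}$ and $r_2=\varepsilon^{2/5}$. By (27), (28) and monotonicity,

$$\Lambda:=\gamma f^2r^2/g\ge c\,\varepsilon^{-3/20}\qquad(r_1\le r\le b).$$

Let $y=(p_1,q_1)$ and $v=(p_2,q_2)$ be the atomic and molecular perturbations. Suppose first that $v=0$ for $r\le r_1$. The integrand of $Q_2-Q_1+\mathcal K$, with respect to $dr/r$, is

$$3|y|^2-4p_1q_1+3|v|^2-8p_2q_2+\tfrac\Lambda2(q_2-2hq_1)^2 .$$

We use

$$8p_2q_2\le\tfrac14p_2^2+64q_2^2,\qquad 64q_2^2\le128(q_2-2hq_1)^2+512h^2q_1^2 .$$

For small $\varepsilon$ we have $\Lambda\ge256$ on the support of $v$, and $512h^2\le\frac12$. With (22), this gives

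$$Q_2^{(0,b)}[y,v]\ge\int_0^b\Big(\tfrac12|y|^2+\tfrac{11}4|v|^2\Big)\frac{dr}r-|q(b)|^2-o(b)|p(b)|^2.\tag{29}$$

For a general $v$, let $\vartheta$ rise linearly from $0$ at $r_1$ to $\pi/2$ at $r_2$, and be constant elsewhere. Apply the localization formula only to the molecular block $\mathcal M$ of (16). The atom-molecule coupling changes only on $r\le r_2$, and $0<\gamma-2Dg\le2\gamma$. Hence

$$
Q_2^{(0,b)}[y,v]\ge Q_2^{(0,b)}[y,v\sin\vartheta]+\mathcal M[v\cos\vartheta]-\int_0^{r_2}\big(\vartheta'^2|v|^2+4\gamma f|y||v|\big)r\,dr .
$$

The angular part of $\mathcal M$ is $8(p_2-q_2)^2/r^2\ge0$, and its potentials are bounded below by $-C$. The lowest Dirichlet eigenvalue of the unit disk exceeds $5.7$. For small $\varepsilon$, therefore,

$$\mathcal M[v\cos\vartheta]\ge\frac5{r_2^2}\int_0^{r_2}|v|^2\cos^2\vartheta\;r\,dr .$$

Since $r_1/r_2\to0$ as $\varepsilon\to0$ and $\pi^2/4<5/2$, on $r\le r_2$ we have

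$$\frac{11\sin^2\vartheta}{4r^2}+\frac{5\cos^2\vartheta}{r_2^2}-\vartheta'^2\ge\frac1{4r_2^2}.$$

On the same interval, (28) gives

$$4\gamma f|y||v|\le\frac{|y|^2}{2r^2}+\frac{C\varepsilon^{2/5}|v|^2}{r_2^2}.$$

Now apply (29) to $(y,v\sin\vartheta)$. For small $\varepsilon$ all the error terms are absorbed, and

$$Q_2^{(0,b)}\ge-|q(b)|^2-o(b)|p(b)|^2 .$$

This implies (24) and completes the proof of (III).

## V. Conclusions

We have proved that the untrapped atomic-molecular model supports spectrally stable vortex solitons of every sufficiently high charge, at particle numbers $N\ge Kn^4$. The result covers all interaction strengths (2) and the whole self-binding window (5). It includes the rubidium parameters of [3], for any $U_{mm}$ allowed by (2), and the optical systems of [4,5]. The power $n^4$ agrees with the liquid-drop estimate of [9].

For a broad single-charged soliton, only the harmonic $|l|=2$ can be unstable. We have excluded it at exact resonance when the molecular repulsion is strong.

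The constants $K$ and $n_0$ and the threshold for $U_{mm}$ have not been evaluated. The core inequality (24) remains unproved for the intermediate charges $2\le n<n_0$. It also remains unproved for $n=1$ when $U_{mm}$ is comparable to the other interaction strengths, which is the regime considered in [3]. In these cases, statement (I) leaves finitely many harmonics to be checked. Nonlinear stability and the effect of losses are not addressed here.

## References

[1] R. Wynar et al., Science **287**, 1016 (2000).

[2] B. J. Cusack, T. J. Alexander, E. A. Ostrovskaya and Yu. S. Kivshar, Phys. Rev. A **65**, 013609 (2001).

[3] T. J. Alexander, Yu. S. Kivshar, E. A. Ostrovskaya and P. S. Julienne, arXiv:cond-mat/0112176.

[4] I. Towers, A. V. Buryak, R. A. Sammut and B. A. Malomed, Phys. Rev. E **63**, 055601 (2001).

[5] D. Mihalache, D. Mazilu, B. A. Malomed and F. Lederer, Phys. Rev. E **69**, 066614 (2004).

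[6] C. Kong et al., arXiv:2611.20871.

[7] R. L. Pego and H. A. Warchall, J. Nonlinear Sci. **12**, 347 (2002).

[8] T. A. Davydova and A. I. Yakimenko, arXiv:physics/0308079.

[9] Y. Li et al., Phys. Rev. A **98**, 063602 (2018).

[10] S. J. Woo, Q-H. Park and N. P. Bigelow, Phys. Rev. Lett. **100**, 120403 (2008); C.-F. Liu et al., arXiv:1311.1613.

[11] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

[12] S. Alama and Q. Gao, arXiv:1211.5652 and arXiv:1308.1064.

[13] W. A. Strauss, Commun. Math. Phys. **55**, 149 (1977).
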